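\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\tends}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cobham's theorem over semirings]{Cobham's theorem over semirings:\\ tropical automata and cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Cobham's theorem, a sequence which finite automata compute in two multiplicatively independent bases is ultimately periodic. Bell extended this to automata weighted in a commutative ring, with a linear recurrence in place of periodicity. We settle the corresponding question for commutative semirings, and for the tropical semiring in particular. The general answer is negative: there is a sequence which two-state automata compute in every base, and which is not rational. The tropical answer is positive: a sequence computed by min-plus automata with real weights in two independent bases is ultimately periodic. The same holds over every idempotent semifield, with a period depending only on the bases and the number of states.

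The proof goes through two other extensions of Cobham's theorem. The first is that an ultimately periodic set lies between the ends of every increasing chain of $38$ sets that are alternately automatic in the two bases. The second is a classification of the cost functions that are regular in both bases.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the sequences that a weighted automaton can compute from the digits of an integer, and with the way they depend on the base. Throughout, $k,\ell\geq2$ are \emph{multiplicatively independent} integers, {\it i.e.}, $\log k/\log\ell$ is irrational. For automata without weights, the situation is described by Cobham's theorem~\cite{Cobham}:
\begin{center}
automatic in base $k$ and in base $\ell$ \ = \ ultimately periodic.
\end{center}
An analogue is known when the weights belong to a commutative ring. However, the natural domain of weights is a semiring, and one of the most studied, the tropical semiring, has no subtraction. We prove that Cobham's theorem holds for the tropical semiring, and that it fails for commutative semirings in general.

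\subsection{Related works.}
Cobham's theorem dates from 1969. Semenov extended it to higher dimensions~\cite{Semenov} and Durand to substitutions~\cite{Durand}. Many other versions are surveyed in~\cite{DR}.

Its quantitative side starts with the \emph{$k$-regular sequences} of Allouche and Shallit~\cite{AS92}. Bell proved that a sequence over a commutative ring which is both $k$-regular and $\ell$-regular satisfies a linear recurrence~\cite{Bell}. This is the result closest to ours. In characteristic zero it has been extended to solutions of Mahler equations~\cite{AB17,SS}. Regular sequences are those computed by weighted automata, and as such they make sense over any semiring~\cite{BR}. The counterpart of a linear recurrence is then a \emph{rational} sequence, {\it i.e.}, one computed by a weighted automaton reading $n$ in unary. Bell's theorem thus leaves the following problem:
\begin{description}
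\item[Hypothesis] A sequence over a commutative semiring is both $k$-regular and $\ell$-regular.
\item[Question] Is it rational?
\end{description}
We have not found this question recorded as a formal conjecture, and we know of no earlier answer, either in general or for the tropical semiring. The proofs cited above rely on linear algebra, which is not available here.

Two proof methods for the classical theorem play a role below. Krebs obtains local periods by comparing close powers $k^m$ and $\ell^n$~\cite{Krebs}, and his computation is at the centre of our Lemma~\ref{lem:link}. Michaux and Villemaire apply a bounded-gaps argument to auxiliary sets defined in first-order logic~\cite{MV}, and we do the same with a set of shifts.

Some versions of Cobham's theorem tolerate errors on a set of density zero~\cite{BK,Konieczny}. We need a different kind of tolerance, which concerns the values and not the positions, since a tropical sequence may be bounded, or unbounded, only along a very sparse set. The suitable notion is that of a \emph{cost function}, due to Colcombet~\cite{Col09,Col13}, together with the $\mathtt B$-automata that originate in~\cite{BC}. Describing a cost function by a set of profinite points is an idea of Toru\'nczyk~\cite{Torunczyk}. Bases with the same prime divisors will need a special treatment, as they do for sets of reals~\cite{BBB}. Lemma~\ref{lem:adic} is a $k$-adic relative of the Cobham theorem for fractals of~\cite{AB11}.

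\subsection{Survey of the results.}\

\smallskip\noindent
\emph{Tropical sequences.}
Over an idempotent semifield, the sequences regular in both bases are exactly the ultimately periodic ones (Theorem~\ref{thm:main}). For real weights we also describe the case of two automata whose values differ by a bounded amount (Theorem~\ref{thm:distance}). One consequence is that the equivalence of tropical automata working in independent bases is decidable. Equivalence over a common alphabet is undecidable by a theorem of Krob~\cite{Krob}.

\smallskip\noindent
\emph{A counterexample.}
Over a suitable idempotent commutative semiring, a sequence can be regular in all bases without being rational (Theorem~\ref{thm:counter}).

\smallskip\noindent
\emph{Interpolation.}
The equality of two automatic sets in Cobham's theorem can be replaced by a chain of inclusions of fixed length (Theorem~\ref{thm:interpolation}). The proof does not use Cobham's theorem, which is the case of a constant chain.

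\smallskip\noindent
\emph{Cost functions.}
A cost function regular in both bases has one of four forms on each residue class (Theorem~\ref{thm:cost}). One of them is a valuation, and it occurs only when the bases have the same prime divisors.

\subsection{Content of this paper.}
Section~\ref{sec:regular} contains the definitions, the main statements and the counterexample. Section~\ref{sec:interpolation} establishes the interpolation theorem, and Section~\ref{sec:cost} uses it to classify cost functions. Section~\ref{sec:tropical} derives the results on tropical sequences. Section~\ref{sec:conclusion} discusses what remains open.

\section{Regular sequences}\label{sec:regular}

\subsection{Automata reading integers}

We write $\rep n_k$ for the base-$k$ expansion of $n\in\N$, most significant digit first and without leading zeros. Its length is $|n|_k$, and $[w]_k$ is the integer denoted by a word $w$. A map from $\N$ to a finite set is \emph{$k$-automatic} if a deterministic finite automaton computes its value at $n$ from $\rep n_k$. Sets are identified with their characteristic maps. We use the following classical properties~\cite{AS03,BHMV}.

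\begin{fact}\label{fact:automatic}
A set $X\subseteq\N$ is $k$-automatic if and only if there are finitely many distinct sets $\{t:k^mt+r\in X\}$ with $m\geq0$ and $0\leq r<k^m$. Every subset of $\N$ which is first-order definable from addition and $k$-automatic sets is $k$-automatic.
\end{fact}

A \emph{weighted automaton} over a commutative semiring $K$ is a non-deterministic finite automaton whose transitions, initial states and final states carry weights in $K$. The weight of an accepting run is the product of its weights, and the value of a word is the sum of the weights of its accepting runs.

\begin{definition}
A sequence $f\colon\N\to K$ is \emph{$k$-regular} if some weighted automaton gives the value $f(n)$ to $\rep n_k$ for all $n$. It is \emph{rational} if some weighted automaton over a single letter $a$ gives the value $f(n)$ to $a^n$ for all $n$. It is \emph{$P$-periodic}, for $P\geq1$, if $f(n+P)=f(n)$ for all $n\geq P$, and \emph{ultimately periodic} if this holds for some $P$.
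\end{definition}

Ultimately periodic sequences are rational, and regular in every base.

The \emph{tropical semiring} is $\T=(\R\cup\{\infty\},\min,+)$. Over $\T$, weights are added along a run, and the value of a word is the least weight of an accepting run. More generally, the commutative \emph{idempotent semifields} are the semirings $(G\cup\{\infty\},\inf,+)$ where $G$ is a lattice-ordered abelian group. The case $G=0$ is the Boolean semiring.

\begin{example}
It is tempting to apply Cobham's theorem to the level sets of a tropical sequence. There are two obstacles. First, level sets need not be automatic, as shown by the number of ones minus the number of zeros in $\rep n_2$. Second, they may all be ultimately periodic while the sequence is not, as shown by the number of trailing zeros in $\rep n_2$.
\end{example}

\subsection{The main statements}

\begin{theorem}\label{thm:main}
For all $N$ there exists $P=P(k,\ell,N)$ with the following property. If a sequence over a commutative idempotent semifield is computed in base $k$ and in base $\ell$ by weighted automata with at most $N$ states, then it is $P$-periodic.
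\end{theorem}

This covers min-plus and max-plus automata with weights in $\N$, $\Z$, $\Q$ or $\R$. The essential step is the next statement, in which the two automata need not agree exactly.

\begin{theorem}\label{thm:distance}
Let $f$ be $k$-regular and $g$ be $\ell$-regular over $\T$. Assume that $f\leq g+c$ and $g\leq f+c$ for some real $c$. Then there exists $P$ such that, on each residue class modulo $P$, either $f(n)=\infty$ for all large $n$, or $f(n)=\lambda\log n+O(1)$ as $n\to\infty$, for some real $\lambda$ depending on the class.
\end{theorem}

Every $\lambda$ occurs: take $f(n)=\lambda|n|_k\log k$ and $g(n)=\lambda|n|_\ell\log\ell$. Both theorems are proved in Section~\ref{sec:tropical}. Some assumption on the semiring is necessary.

\begin{theorem}\label{thm:counter}
There exist an idempotent commutative semiring $K$ and a sequence $f\colon\N\to K$ which is computed by a two-state weighted automaton in every base, and which is not rational over $K$.
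\end{theorem}

\subsection{A counterexample: the proof of Theorem~\ref{thm:counter}}

For an integer $a\geq1$ and $U\subseteq\N$, set $a*U=\{t:\lfloor t/a\rfloor\in U\}$. This operation preserves unions, and $a*(b*U)=(ab)*U$. For a set $F$ of positive integers, let $F*U=\bigcup_{a\in F}a*U$. The elements of $K$ are the pairs $(F,U)$ with $F$ finite. The sum is the componentwise union, and
\[
(F,U)\cdot(F',U')=\bigl(\{aa':a\in F,\ a'\in F'\},\ (F*U')\cup(F'*U)\bigr).
\]
This is an idempotent commutative semiring, with zero $(\emptyset,\emptyset)$ and unit $(\{1\},\emptyset)$.

Let $f(n)=(\emptyset,\N\setminus\{n\})$. For every base $b$ and digit $d$,
\[
f(bn+d)=(\{b\},\emptyset)\cdot f(n)+(\emptyset,\{t:t\not\equiv d\bmod b\}).
\]
Hence reading a digit acts linearly on the vector $(f(n),1)$, which gives a two-state automaton.

Assume that an automaton with $N$ states computes $f$ in unary. Let $L=N!$ and let $n$ be large. The second component of $f(n)$ contains $n+L$. Expanding the products, we find an accepting run of length $n$, one of whose weights provides a set $U$, while each of the others provides a positive integer from its first component. The product $a$ of these integers satisfies
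\[
n+L\in a*U\subseteq\N\setminus\{n\}.
\]
Thus $\lfloor n/a\rfloor\neq\lfloor(n+L)/a\rfloor$, so $a\leq n+L$, and at most $\log_2(n+L)$ of the integers differ from~$1$. As $n$ is large, some $N$ consecutive transitions all provide the integer $1$. They contain a cycle, whose length divides $L$. Repeating it gives a run of length $n+L$ which contributes the same set $a*U$. So $n+L$ belongs to the second component of $f(n+L)$, a contradiction.\qed

\section{The combinatorial core: interpolation}\label{sec:interpolation}

The aim of this section is the following strengthening of Cobham's theorem.

\begin{theorem}\label{thm:interpolation}
Let $X_0\subseteq X_1\subseteq\dots\subseteq X_{37}\subseteq\N$, where $X_i$ is $\ell$-automatic for even $i$ and $k$-automatic for odd $i$. There exists an ultimately periodic set $E$ with $X_0\subseteq E\subseteq X_{37}$.
\end{theorem}

\begin{example}\label{ex:two}
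Two sets do not suffice. The $6$-automatic set $X_0=\{36^j(6m+1):j,m\in\N\}$ is included in the $2$-automatic set $X_1$ of positive integers of even $2$-adic valuation. An ultimately periodic superset of $X_0$ contains integers of every sufficiently large $2$-adic valuation, so it is not included in $X_1$.
\end{example}

Each change of base costs one step in the chain. For this reason a local period cannot be iterated freely, and all multiples of the final period have to be reached in a bounded number of steps. We first state the two lemmas which achieve this and deduce the theorem. The lemmas are proved in Sections~\ref{ss:sums} and~\ref{ss:link}.

\subsection{From shifts to periods: the proof of Theorem~\ref{thm:interpolation}}

A subset of $\N$ has \emph{bounded gaps} if it meets every sufficiently long interval of $\N$.

\begin{lemma}\label{lem:sums}
Let $S$ be an $\ell$-automatic set which contains an infinite $k$-automatic set. Then $S$ has bounded gaps. Furthermore, there exists $P\geq1$ such that every element of $P\N$ is of the form $p_1-p_2+p_3-p_4+p_5-p_6$ with $p_1,\dots,p_6\in S$.
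\end{lemma}

Given a $k$-automatic map $\chi$ and an $\ell$-automatic map $\psi$, call two integers $x,y$ \emph{linked} if there exist $x_1,\dots,x_4\in\N$ with
\[
\chi(x)=\chi(x_1),\quad\psi(x_1)=\psi(x_2),\quad\chi(x_2)=\chi(x_3),\quad\psi(x_3)=\psi(x_4),\quad\chi(x_4)=\chi(y).
\]
This relation is symmetric.

\begin{lemma}\label{lem:link}
There are infinitely many $p\in\N$ such that $x$ and $x+p$ are linked for all sufficiently large $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
Let $\chi(x)$ record which of the sets of odd index contain $x$, and let $\psi(x)$ do the same for even indices. If $x,y$ are linked and $x\in X_i$ for an odd $i\leq33$, then successively $x_1\in X_i$, $x_2\in X_{i+1}$, $x_3\in X_{i+2}$, $x_4\in X_{i+3}$ and $y\in X_{i+4}$.

Let $S_{i,j}$ be the set of $p\in\N$ such that, for all sufficiently large $x$,
\[
x\in X_i\Rightarrow x+p\in X_j\qquad\text{and}\qquad x+p\in X_i\Rightarrow x\in X_j .
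\]
Consider the sets
\[
T=\bigcap_{s=0}^5S_{6s+1,\,6s+5}\qquad\text{and}\qquad S=\bigcap_{s=0}^5S_{6s,\,6s+6}.
\]
We have $T\subseteq S$. By Fact~\ref{fact:automatic}, $T$ is $k$-automatic and $S$ is $\ell$-automatic. By Lemma~\ref{lem:link}, $T$ is infinite. Let $P$ be given by Lemma~\ref{lem:sums} for $S$. Applying the six shifts one after the other, we obtain that for each $t\in\N$, all sufficiently large $x\in X_0$ satisfy $x+Pt\in X_{36}$.

Let $C$ be a residue class modulo $P$ such that $C\cap X_0$ is infinite. Then $X_{36}$ contains arbitrarily many consecutive elements of $C$, so the $\ell$-automatic set $C\setminus X_{36}$ does not have bounded gaps. By Lemma~\ref{lem:sums}, its $k$-automatic subset $C\setminus X_{37}$ is finite. Let $E$ be the union of $X_0$ and of the sets $C\cap X_{37}$ for these classes $C$. It differs from a union of residue classes by a finite set, and $X_0\subseteq E\subseteq X_{37}$.
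\end{proof}

\subsection{Sums of six elements: the proof of Lemma~\ref{lem:sums}}\label{ss:sums}

We begin with the density argument found in the classical proofs of Cobham's theorem (see~\cite{DR}).

\begin{fact}\label{fact:dense}
Let $X$ be an infinite $k$-automatic set and let $v,\omega\geq1$ be integers. Then $X$ meets $[v\ell^j,(v+1)\ell^j)$ for infinitely many multiples $j$ of $\omega$.
\end{fact}
\begin{proof}
By pumping, $X$ contains a sequence $n_i=\alpha k^{ei}+\beta$ with $\alpha>0$ and $e\geq1$ an integer. The difference $\log_\ell n_i-ie\log_\ell k$ converges, and $\log_\ell k$ is irrational. Hence $\log_\ell n_i$ visits every non-empty open subset of $\R/\omega\Z$ infinitely often. Apply this to the image of the open interval from $\log_\ell v$ to $\log_\ell(v+1)$.
\end{proof}

Call $\omega\geq1$ an \emph{exponent} of a complete deterministic automaton if:
\begin{itemize}
\item for every word $w$, the words $w^\omega$ and $w^{2\omega}$ have the same action on the states;
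\item from every state, the set of states reached by words of length $j\omega$ is the same for all $j\geq1$.
\end{itemize}
Exponents exist, since in a finite monoid some fixed power of every element is idempotent. The two monoids involved are that of transformations and that of binary relations on the states.

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Fix a complete deterministic automaton for $S$, with exponent $\omega$. For $v\geq1$, Fact~\ref{fact:dense} shows that $\rep v_\ell$ can be completed into an accepted word by $j\omega$ digits for some $j\geq1$, and hence by $\omega$ digits. Thus $S$ meets each interval $[v\ell^\omega,(v+1)\ell^\omega)$, and has bounded gaps.

Let $D$ be the set of differences $[w]_\ell-[w']_\ell$, where $w$ and $w'$ have the same length and the same action. For such words there is $y$ of length $\omega$ with $[1wy]_\ell\in S$, and then also $[1w'y]_\ell\in S$. Therefore $\ell^\omega D\subseteq S-S$. We prove that $\ell^\omega\omega s\in D+D+D$ for all $s\in\N$. The lemma follows with $P=\ell^{2\omega}\omega$.

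Choose a multiple $M$ of $\omega$ with $\omega s<\ell^M$. For $0\leq c\leq\omega s$, let the \emph{block} $\bar c$ be the expansion of $c$ on $M$ digits, preceded and followed by $0^\omega$. Its value is $\ell^\omega c$. The words $\bar c\,\bar0$ and $\bar0\,\bar c$ both act as $\bar c$. Set $R=\ell^{M+2\omega}$.

The words $\bar s^{\,2\omega}$ and $\bar s^{\,\omega}\bar0^{\,\omega}$ have the same action, so
\[
d_1=\ell^\omega s\,(1+R+\dots+R^{\omega-1})\in D.
\]
Set $c_i=(\omega-1-i)s$ for $0\leq i<\omega$. Number the blocks of a word from the right, starting at~$0$. Take a word which has $\bar c_i$ at position $i$ for each even $i<\omega$, and $\bar0$ at the other positions up to $\omega$. Moving each $\bar c_i$ to position $i+1$ does not change the action. The same works for odd indices. Hence $D$ contains
\[
d_2=\ell^\omega\sum_{i\text{ even}}c_i(R^i-R^{i+1})\qquad\text{and}\qquad d_3=\ell^\omega\sum_{i\text{ odd}}c_i(R^i-R^{i+1}).
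\]
Collecting the powers of $R$ gives $d_2+d_3=\ell^\omega\omega s-d_1$, as required.
\end{proof}

\subsection{Existence of shifts: the proof of Lemma~\ref{lem:link}}\label{ss:link}

The three middle equalities of a link come from the computation of Krebs~\cite{Krebs}. In his proof the shift depends on $x$. The two outer equalities remove this dependence, by first moving $x$ to an integer with prescribed leading digits.

Let $a(u)$ be the state reached on $\rep u_k$ in an automaton for $\chi$, and let $b_0(u)$ be the state reached on $\rep u_\ell$ in an automaton for $\psi$. The map $u\mapsto(b_0(u),b_0(u+1))$ is $\ell$-automatic. Fix an automaton for it, with exponent $\omega$, and let $b(u)$ be its state after reading $\rep u_\ell$. For all $u,u'\geq1$ and all $m,n$ we have
\begin{align}
a(u)=a(u')&\ \Longrightarrow\ \chi(uk^m+r)=\chi(u'k^m+r)&&\text{for }0\leq r<k^m,\label{eq:a}\\
b(u)=b(u')&\ \Longrightarrow\ \psi(u\ell^n+r)=\psi(u'\ell^n+r)&&\text{for }0\leq r<2\ell^n.\label{eq:b}
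\end{align}
By the pigeonhole principle, there exist $1\leq v<v'$ such that, with $\delta=(v'-v)\ell^\omega$ and $I=[v\ell^\omega,(v+1)\ell^\omega)$,
\[
b(v)=b(v')\qquad\text{and}\qquad a(u)=a(u+\delta)\ \text{ for all integers }u\in I\cup\{v\ell^\omega-1\}.
\]
The first equality implies $b(u)=b(u+\delta)$ for $u\in I$.

Since $\log k/\log\ell$ is irrational, there exist $m,n\geq1$, with $n$ a multiple of $\omega$, such that
\begin{equation}\label{eq:close}
0<v'\ell^\omega(k^m-\ell^n)\leq\ell^n .
\end{equation}
Set $p=\delta(k^m-\ell^n)$, so that $0<p\leq\ell^n$. Infinitely many values of $p$ arise in this way. Indeed, given $J$, we can take $k^m/\ell^n$ so close to $1$ that all the pairs $(jm,jn)$ with $1\leq j\leq J$ satisfy~\eqref{eq:close}, and $k^{jm}-\ell^{jn}$ is strictly increasing in $j$.

Fix $m,n,p$ as above. If $x$ is large enough, the $k$-automatic set
\[
\{x_1:\chi(x_1)=\chi(x)\text{ and }\chi(x_1+p)=\chi(x+p)\}
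\]
is infinite. By Fact~\ref{fact:dense} it contains some $x_1=u_1\ell^n+r$, where $0\leq r<\ell^n$ and $\rep{u_1}_\ell$ consists of $\rep v_\ell$ followed by $j\omega$ digits, $j\geq1$. As $\omega$ is an exponent, $b(u_1)=b(u)$ for some $u\in I$. Set
\[
x_2=u\ell^n+r,\qquad x_3=x_2+\delta k^m=(u+\delta)\ell^n+r+p,\qquad x_4=x_1+p .
\]
By~\eqref{eq:b}, $\psi(x_1)=\psi(x_2)$ and $\psi(x_3)=\psi(x_4)$. By~\eqref{eq:close}, $u(k^m-\ell^n)<k^m$, so $\lfloor x_2/k^m\rfloor$ is $u-1$ or $u$. Hence $\chi(x_2)=\chi(x_3)$ by~\eqref{eq:a}. The two remaining equalities hold by the choice of $x_1$. Thus $x$ and $x+p$ are linked.\qed

\section{Cost functions in two bases}\label{sec:cost}

In this section we disregard exact values and retain only the sets on which a function is bounded. We state the classification in Section~\ref{ss:B}. Interpolation reduces it to the study of a closed set of profinite integers (Section~\ref{ss:singular}), which is carried out in Sections~\ref{ss:kernel} and~\ref{ss:classification}.

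\subsection{Cost functions and $\mathtt B$-automata}\label{ss:B}

For functions $h,h'$ from a set to $[0,\infty]$, write $h\approx h'$ if they are bounded on the same subsets. The classes of $\approx$ are the \emph{cost functions} of~\cite{Col13}.

A \emph{$\mathtt B$-automaton} is a non-deterministic finite automaton with finitely many counters, initially zero. A transition increments, resets or ignores each counter. The cost of a run is the largest value reached by a counter, and the value of a word is the least cost of an accepting run, or $\infty$ if there is none. Call $h\colon\N\to[0,\infty]$ \emph{$\mathtt B$-regular in base $k$} if it is $\approx$-equivalent to the function that a $\mathtt B$-automaton computes from $\rep n_k$. These automata define exactly the regular cost functions~\cite{Col09}, but we only use their definition.

Let $\Z_k=\prod_{p\mid k}\Z_p$ be the ring of $k$-adic integers. For $\xi\in\Z_k$, let $v_k(\xi)$ be the supremum of the $m$ such that $\xi\in k^m\Z_k$.

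\begin{theorem}\label{thm:cost}
A function $h$ is $\mathtt B$-regular in bases $k$ and $\ell$ if and only if there exists $P$ such that, on the sufficiently large elements of each residue class modulo $P$, it is $\approx$-equivalent to one of
\[
n\mapsto0,\qquad n\mapsto\infty,\qquad n\mapsto n,\qquad n\mapsto v_k(n-\rho)\ \text{ with }\rho\in\Q\cap\Z_k .
\]
The last form is allowed only if $k$ and $\ell$ have the same prime divisors.
\end{theorem}

For instance $v_{12}\approx v_{18}$, so the last form does occur. The properties of $\mathtt B$-automata that we need are elementary.

\begin{fact}\label{fact:B}
A sequence computed in base $k$ by an automaton over $\T$ with non-negative weights is $\mathtt B$-regular in base $k$. If $h$ is $\mathtt B$-regular in base $k$, then:
\begin{enumerate}[\rm(1)]
\item the set where $h$ is finite is $k$-automatic, and every set on which $h$ is bounded is included in a $k$-automatic set on which $h$ is bounded;
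\item the functions $t\mapsto h(k^mt+r)$ on $t\geq1$, for $m\geq0$ and $0\leq r<k^m$, fall into finitely many $\approx$-classes;
\item there is $\omega\geq1$ such that for all $c$ there exists $c'$ for which $h(xk^m+y)\leq c$ implies $h(xk^{m+\omega}+y)\leq c'$, whenever $x\geq1$, $m\geq\omega$ and $0\leq y<k^{m-\omega}$.
\end{enumerate}
\end{fact}
\begin{proof}
For the first sentence, use one counter, incremented by the transitions of positive weight. Items (1)--(3) are invariant under $\approx$, so assume that a $\mathtt B$-automaton with $N$ states computes $h$. For (1), bounded counter values can be stored in the states. For (2), declare final the states from which the $m$ digits of $r$ are accepted. The resulting automaton computes $h(k^mt+r)$ up to an error of $m$, and there are at most $2^N$ such automata. For (3), take $\omega=N!$. A run has a cycle of length at most $N$ within the zeros that follow $\rep x_k$. Repeating it inserts $\omega$ zeros, and raises the cost by at most $\omega$.
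\end{proof}

\subsection{The singular set}\label{ss:singular}

Fix a function $h$ which is $\mathtt B$-regular in both bases. Let $\Zh=\prod_p\Z_p$ be the compact ring of profinite integers. We identify $\Z_p$ with the subgroup of $\Zh$, or of $\Z_k$ when $p\mid k$, in which all other components are zero. For a sequence of natural numbers, $n_i\tends\xi$ means that $n_i\to\infty$ and that $n_i$ converges to $\xi$ in the ring containing $\xi$. The \emph{singular set} of $h$ is
\[
\Omega=\{\xi\in\Zh:\ h(n_i)\to\infty\text{ whenever }n_i\tends\xi\}.
\]
It depends only on the $\approx$-class of $h$.

\begin{lemma}\label{lem:local}
If $\xi\notin\Omega$, then $h$ is bounded on the sufficiently large integers of a neighbourhood of $\xi$. Consequently $\Omega$ is closed, and $h$ is bounded on a cofinite subset of $X\subseteq\N$ if and only if no sequence in $X$ satisfies $n_i\tends\xi$ with $\xi\in\Omega$.
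\end{lemma}
\begin{proof}
There is a sequence $n_i\tends\xi$ on which $h$ is bounded. Using Fact~\ref{fact:B}(1) alternately in the two bases, build a chain as in Theorem~\ref{thm:interpolation} such that $X_0$ contains this sequence and $h$ is bounded on $X_{37}$. Let $Q$ be a period of the resulting set $E$. Then $E$ contains infinitely many integers congruent to $\xi$ modulo $Q$, and hence all the large ones. The second sentence follows by compactness.
\end{proof}

For a subset $Y$ of $\Zh$ or of $\Z_k$, the \emph{$k$-kernel} of $Y$ is the family of sets
\[
Y_{r,m}=\{\tau:r+k^m\tau\in Y\},\qquad m\geq0,\ 0\leq r<k^m .
\]
The map $\tau\mapsto r+k^m\tau$ is a homeomorphism onto a clopen set. Hence, if $Y$ has a finite $k$-kernel, so does its boundary.

\begin{lemma}\label{lem:invariance}
The set $\Omega$ has a finite $k$-kernel. For $\omega$ as in Fact~\ref{fact:B}(3), it is invariant under translation by the group
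\[
H_k=\{\tau\in\Zh:\ \tau_p=0\text{ for all }p\mid k,\text{ and }\tau\equiv0\bmod(k^\omega-1)\}.
\]
The same holds with $\ell$ in place of $k$.
\end{lemma}
\begin{proof}
The set $\Omega_{r,m}$ is the singular set of $t\mapsto h(k^mt+r)$, so the first claim follows from Fact~\ref{fact:B}(2).

Let $\xi\notin\Omega$ and $\tau\in H_k$. For $M=i!$, choose $m$ with $k^{m-\omega}>M$. Since $\tau\in k^m(k^\omega-1)\Zh$, there are integers $x\geq1$ and $0\leq y<M$ such that
\[
xk^m(k^\omega-1)\equiv\tau\qquad\text{and}\qquad xk^m+y\equiv\xi\pmod M .
\]
As $i$ grows, $xk^m+y\tends\xi$, so $h$ is eventually bounded on these integers by Lemma~\ref{lem:local}. By Fact~\ref{fact:B}(3) it is also eventually bounded on the integers $xk^{m+\omega}+y$, and $xk^{m+\omega}+y\tends\xi+\tau$. Thus $\xi+\tau\notin\Omega$.
\end{proof}

\subsection{Closed sets with a finite kernel}\label{ss:kernel}

The first lemma below involves a single base. It is used again in Section~\ref{sec:tropical}.

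\begin{lemma}\label{lem:line}
Let $Y\subseteq\Z_k$ be closed and nowhere dense, with a finite $k$-kernel, and let $p$ be a prime divisor of $k$. Then $Y$ contains no set of the form $\xi+p^e\Z_p$.
\end{lemma}
\begin{proof}
The union of the sets in the kernel is closed and nowhere dense. It is therefore disjoint from some set $s+k^j\Z_k$ with $0\leq s<k^j$. This means that the $j$ digits of $s$ never occur consecutively in the $k$-adic expansion of an element of $Y$. Equivalently, for $\eta\in Y$ and $M\geq j$, the real number $(\eta\bmod k^M)/k^M$ lies outside $[s/k^j,(s+1)/k^j)$.

Let $M$ be large and $a=v_p(k^M)$. When $\eta$ ranges over $\xi+p^e\Z_p$, its residue modulo $k^M$ ranges over a coset of the subgroup of order $p^{a-e}$. The corresponding real numbers are equally spaced modulo $1$, at distance $p^{e-a}<k^{-j}$. One of them lies in the forbidden interval.
\end{proof}

\begin{lemma}\label{lem:adic}
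Assume that $k$ and $\ell$ have the same prime divisors. A closed set $W\subseteq\Z_k=\Z_\ell$ with finite $k$- and $\ell$-kernels is the union of a clopen set and a finite set of rationals.
\end{lemma}
\begin{proof}
For each non-empty set $V$ in the $k$-kernel, choose a digit $d$ with $V_{d,1}\neq\emptyset$. Following these choices from $V$ produces an ultimately periodic sequence of digits. Its value is rational, and belongs to $V$ since $V$ is closed. Let $b\geq1$, coprime to $k$, be a common denominator of these finitely many rationals. Every set $r+k^m\Z_k$ which meets $W$ then meets $W\cap\frac1b\Z$. So the latter set is dense in $W$.

For $c=\pm b$, let $A_c=\{t\in\N:t/c\in W\}$. Given $0\leq r<k^m$, let $0\leq r'<k^m$ satisfy $cr'\equiv r\bmod k^m$, and let $j=(r-cr')/k^m$. Then $|j|\leq b+1$, and
\[
k^mt+r\in A_c\iff(t+j)/c\in W_{r',m}.
\]
By Fact~\ref{fact:automatic}, $A_c$ is $k$-automatic. For the same reason it is $\ell$-automatic, so it is ultimately periodic by Cobham's theorem. Thus $W$ is the closure of a finite union of rational points and of sets $\{(u+Qt)/c:t\in\N\}$ with $Q\geq1$. The closure of such a set is a coset of $Q\Z_k$, which is clopen.
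\end{proof}

\subsection{The classification: the proof of Theorem~\ref{thm:cost}}\label{ss:classification}

Let $h$ be $\mathtt B$-regular in both bases, and let $Q=k^\omega-1$ be as in Lemma~\ref{lem:invariance}. Whether $\xi$ belongs to $\Omega$ depends only on its image $(\eta,s)$ in $\Zh/H_k=\Z_k\times\Z/Q\Z$. For each $s$, let the \emph{slice} $\Omega^s\subseteq\Z_k$ be the closed set of the corresponding $\eta$. The set $(\Omega^s)_{r,m}$ is the slice of $\Omega_{r,m}$ at the unique $s'$ with $r+k^ms'\equiv s\bmod Q$. So $\Omega^s$ has a finite $k$-kernel.

\smallskip\noindent
\emph{Different prime divisors.}
Up to exchanging the bases from the start, some prime $p$ divides $k$ and not $\ell$. Then $H_\ell$ contains $p^e\Z_p$ for some $e$. Each slice is invariant under this group, and so is its boundary. By Lemma~\ref{lem:line} the boundary is empty, {\it i.e.}, the slice is clopen.

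\smallskip\noindent
\emph{Same prime divisors.}
Here $Q$ is also coprime to $\ell$, so each slice has a finite $\ell$-kernel by the argument above. By Lemma~\ref{lem:adic}, it is the union of a clopen set and finitely many rationals.

\smallskip
The set where $h$ is finite is ultimately periodic, by Fact~\ref{fact:B}(1) and Cobham's theorem. Let $P$ be a multiple of its period, of $Q$, and of a sufficiently high power of $k$. Each coset of $P\Zh$ is then of one of three kinds.
\begin{itemize}
\item It is disjoint from $\Omega$. Then $h\approx0$ on its large integers, by Lemma~\ref{lem:local}.
\item It is included in $\Omega$. Then $h$ tends to infinity along its integers, by compactness. On the large ones, either $h=\infty$, or $h$ is finite and $h\approx(n\mapsto n)$.
\item It meets $\Omega$ exactly in the points whose image in $\Z_k$ is a given rational $\rho$. Then $h$ is finite on its large integers, since otherwise the coset would be included in $\Omega$. By Lemma~\ref{lem:local}, $h$ is unbounded on a set of such integers if and only if this set contains a sequence $n_i\tends\rho$ in $\Z_k$. Hence $h\approx v_k(n-\rho)$ there.
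\end{itemize}

For the converse, $\mathtt B$-regularity is preserved by definition by cases on ultimately periodic sets, so it is enough to consider the four forms. The first two are clear, and $n\approx|n|_k$. For the last, the $k$-adic expansion of $\rho$ is ultimately periodic, so an automaton can count the length of the longest suffix of $\rep n_k$ which agrees with it. This length is $\min(|n|_k,v_k(n-\rho))$, and $v_k(n-\rho)\leq|n|_k+O(1)$ for $n\neq\rho$. The same applies in base $\ell$, and $v_k\approx v_\ell$ when the prime divisors are the same.\qed

\section{Tropical sequences}\label{sec:tropical}

We now return to exact values. The plan is to subtract from a tropical sequence its least rate of growth, and to view the remainder as a cost function (Section~\ref{ss:slopes}). Theorem~\ref{thm:cost} then applies, and the main work is to exclude its fourth form (Section~\ref{ss:valuation}). The two theorems are deduced in Sections~\ref{ss:distance} and~\ref{ss:main}.

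\subsection{Least rates of growth}\label{ss:slopes}

A \emph{progression} is a set $C=\{n\geq n_0:n\equiv r\bmod P\}$, and $P$ is its \emph{difference}. Given an automaton $\mathcal A$ in base $k$, let $\mathcal A_C$ be its product with a deterministic automaton for $\{\rep n_k:n\in C\}$, restricted to the states which occur in an accepting run. The \emph{mean} of a cycle is its weight divided by its length.

\begin{lemma}\label{lem:slope}
Let $f$ be $k$-regular over $\T$. There is a finite set $\Lambda\subseteq\R$ such that, for every progression $C$ on which $f$ is finite:
\begin{enumerate}[\rm(1)]
\item $\lambda(C)=\liminf_{n\in C}f(n)/\log n$ belongs to $\Lambda$;
\item for some constant $c$, the sequence $f_C$ equal to $f(n)-\lambda(C)|n|_k\log k+c$ on $C$, and to $\infty$ elsewhere, is computed by an automaton with non-negative weights;
\item $f_C$ is bounded on an infinite subset of $C$.
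\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A$ compute $f$ and accept no word beginning with $0$. Let $\mu$ be the least mean of a cycle of $\mathcal A_C$. After subtracting $\mu$ from each transition, no cycle is negative. We then use the standard reweighting. Let $d(q)$ be the least weight of a path ending in $q$. Add $d(q)-d(q')$ to each transition from $q$ to $q'$, subtract $d(q)$ from the initial weight of $q$, and add it to the final weight. Accepting runs keep their weights, and transitions become non-negative. Adding constants makes the initial and final weights non-negative too. Repeating a cycle of mean $\mu$ gives infinitely many words of bounded value. This proves $\lambda(C)=\mu/\log k$, as well as (2) and (3).

For (1), we show that $\mu$ is the mean of a simple cycle of $\mathcal A$. A cycle of mean $\mu$ in $\mathcal A_C$ projects to a closed walk in $\mathcal A$, which splits into simple cycles. One of them, $\gamma$, has mean $\mu_0\leq\mu$. Let $P$ be the difference of $C$. Some accepting run of $\mathcal A$ on an element of $C$ visits $\gamma$ at least $P$ digits before its end. Insert there $j$ copies of $\gamma$, where $j$ is a multiple of $P!$.

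The resulting integer is still in $C$. Indeed, write $P=P_1P_2$ with $P_1\mid k^P$ and $P_2$ coprime to $k$. The residue modulo $P_1$ depends only on the last $P$ digits. Reading a digit permutes the residues modulo $P_2$, so the inserted word acts trivially on them. Hence $f(n)\leq\mu_0|n|_k+O(1)$ for infinitely many $n\in C$, and $\mu=\mu_0$.
\end{proof}

\subsection{Excluding valuations}\label{ss:valuation}

The functions $v_{12}$ and $v_{18}$ are equivalent as cost functions, but their ratio varies continuously with the way one approaches $0$. The next lemma shows that, away from a small set, a tropical automaton has a locally constant slope with respect to its own valuation. For $\xi\in\Z_k$, let $f^*(\xi)$ be the upper limit of $f(t)$ as $t\tends\xi$.

\begin{lemma}\label{lem:generic}
Let $f$ be computed in base $k$ by an automaton over $\T$ with non-negative weights. There exist $\omega\geq1$ and a closed nowhere dense set $Y\subseteq\Z_k$ with a finite $k$-kernel such that the following holds. For every $\eta\notin Y$, there are $\sigma\in[0,\infty]$ and a neighbourhood $U$ of $\eta$ with
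\[
f^*(k^m\xi)=\sigma m+O(1),
\]
uniformly for $\xi\in U$ and for $m$ a sufficiently large multiple of $\omega$.
\end{lemma}
\begin{proof}
Let $N$ be the number of states and $\omega=N!$. For $t\geq1$,
\[
f(k^mt)=\min_q\bigl(F_q(t)+a_q(m)\bigr),
\]
where $F_q(t)$ is the least weight of an initial path to $q$ labelled by $\rep t_k$, and $a_q(m)$ is the least weight of an accepting continuation from $q$ labelled by $0^m$.

Consider the accepting continuations from $q$ labelled by a power of $0^\omega$. Let $\sigma_q$ be the least mean of a simple cycle labelled by zeros which shares a state with one of them, or $\infty$ if there is no such cycle. For large multiples $m$ of $\omega$ we have $a_q(m)=\sigma_qm+O(1)$. The upper bound comes from repeating this cycle, whose length divides $\omega$. The lower bound comes from splitting a path into simple cycles and fewer than $N$ other transitions.

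Let $\Sigma$ be the set of finite values of the $\sigma_q$. For $\sigma\in\Sigma$, set $G_\sigma=\min\{F_q:\sigma_q\leq\sigma\}$. Then, uniformly in $t$ and in such $m$,
\begin{equation}\label{eq:min}
f(k^mt)=\min_{\sigma\in\Sigma}\bigl(G_\sigma(t)+\sigma m\bigr)+O(1).
\end{equation}
The set $O_\sigma=\{\xi:G_\sigma^*(\xi)<\infty\}$ is open and increases with $\sigma$. It has a finite $k$-kernel, by Fact~\ref{fact:B}(2) applied to $G_\sigma$. Let $Y$ be the union of the boundaries of these sets.

Given $\eta\notin Y$, let $\sigma$ be least with $\eta\in O_\sigma$, or $\infty$ if there is none. Choose an open neighbourhood $U$ of $\eta$ which is disjoint from $O_{\sigma'}$ for all $\sigma'<\sigma$. If $\sigma$ is finite, require also that $G_\sigma$ is bounded on the large integers of $U$. Then~\eqref{eq:min} gives the upper bound. For the lower bound, every $\xi\in U$ admits a sequence $t_i\tends\xi$ along which $G_{\sigma'}$ tends to infinity for the largest $\sigma'<\sigma$ in $\Sigma$, if there is one, and hence for all the smaller ones. The remaining terms of~\eqref{eq:min} are at least $\sigma m$.
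\end{proof}

\begin{lemma}\label{lem:novaluation}
Assume that $k$ and $\ell$ have the same prime divisors. Let $f$ and $g$ be computed in bases $k$ and $\ell$ respectively, by automata over $\T$ with non-negative weights. Assume that on a progression $C$ both are finite, $f-g$ is bounded, and $f\approx v_k(n-\rho)$ for some $\rho\in\Q\cap\Z_k$. Then $f$ is bounded on $C$.
\end{lemma}
\begin{proof}
Suppose not. Then $\rho$ belongs to the closure of $C$ in $\Z_k$, which is clopen. We first move $\rho$ to $0$. Write $\rho=a/b$ with $b\geq1$ coprime to $k$, and remove finitely many elements from $C$ so that $bn-a\geq1$ on $C$. Set $f_1(bn-a)=f(n)$ for $n\in C$, and $f_1(t)=0$ for all other $t$. Define $g_1$ in the same way. These sequences are again computed with non-negative weights: an automaton reading $t$ guesses the digits of $n$ and checks $t=bn-a$ with a bounded carry. The two expansions differ in length by a bounded amount, and any extra leading digits of $n$ are accounted for in the initial weights.

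The image of $C$ is a progression whose closure is a neighbourhood of $0$, and on which $f_1\approx v_k$. Since $v_k$ is locally constant away from $0$, we obtain
\begin{equation}\label{eq:pole}
f_1^*(\xi)<\infty\ \text{ for }\xi\neq0,\qquad f_1^*(\xi)\to\infty\ \text{ as }\xi\to0,\qquad g_1^*=f_1^*+O(1).
\end{equation}

As the bases are independent, there are prime divisors $p,p'$ of $k$ with
\[
\alpha=\frac{v_p(\ell)}{v_p(k)}\ <\ \beta=\frac{v_{p'}(\ell)}{v_{p'}(k)}.
\]
Apply Lemma~\ref{lem:generic} to $f_1$ in base $k$ and to $g_1$ in base $\ell$. This gives sets $Y$ and $Y'$, and we may use the same $\omega$ for both. By Lemma~\ref{lem:line}, and since these sets are closed, there are non-zero points $\eta\in\Z_p\setminus Y$ and $\zeta\in\Z_{p'}\setminus Y'$. Let $\sigma$ and $\sigma'$ be the corresponding slopes.

Fix $\theta$ with $\alpha<\theta<\beta$, and let $m,n$ tend to infinity through multiples of $\omega$, with $m/n\to\theta$. Consider the non-zero point
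\[
\xi=k^m\eta+\ell^n\zeta=k^m\Bigl(\eta+\frac{\ell^n}{k^m}\,\zeta\Bigr)=\ell^n\Bigl(\zeta+\frac{k^m}{\ell^n}\,\eta\Bigr).
\]
The $p'$-adic valuation of $\ell^n/k^m$ is $v_{p'}(k)(\beta n-m)$, and the $p$-adic valuation of $k^m/\ell^n$ is $v_p(k)(m-\alpha n)$. Both tend to infinity. So the two brackets eventually belong to $\Z_k$, and converge to $\eta$ and $\zeta$ respectively. By Lemma~\ref{lem:generic} and~\eqref{eq:pole}, both slopes are finite, and
\[
f_1^*(\xi)=\sigma m+O(1)=\sigma'n+O(1).
\]
Hence $\sigma\theta=\sigma'$. As this holds for all $\theta$ in an interval, $\sigma=\sigma'=0$. Then $f_1^*(\xi)$ stays bounded while $\xi\to0$, which contradicts~\eqref{eq:pole}.
\end{proof}

\subsection{Sequences at bounded distance: the proof of Theorem~\ref{thm:distance}}\label{ss:distance}

The sequences $f$ and $g$ are finite on the same set. It is automatic in both bases, and thus ultimately periodic. It is therefore enough to prove the following claim: every progression $C$ on which $f$ is finite splits, up to a finite set, into finitely many progressions on each of which $f(n)=\lambda\log n+O(1)$ for some $\lambda$. We use induction on the number of elements of $\Lambda$ greater than $\lambda(C)$, in the notation of Lemma~\ref{lem:slope}.

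The number $\lambda(C)$ is the same for $f$ and for $g$. Both $f_C$ and $g_C$ are equal to $f(n)-\lambda(C)\log n+O(1)$ on $C$, and to $\infty$ elsewhere. So $f_C\approx g_C$, and $f_C$ is $\mathtt B$-regular in both bases by Fact~\ref{fact:B}. Theorem~\ref{thm:cost} splits $C$, up to a finite set, into finitely many progressions $C'$ on which $f_C$ is equivalent to $0$, to $n$, or to $v_k(n-\rho)$.

In the first case $f_C$ is bounded on $C'$, and by Lemma~\ref{lem:novaluation} it is also bounded in the third. Then $f(n)=\lambda(C)\log n+O(1)$ on $C'$. In the second case $f(n)-\lambda(C)\log n$ tends to infinity along $C'$. We have $\lambda(C')\geq\lambda(C)$, and equality would contradict Lemma~\ref{lem:slope}(3) for $C'$. So the induction hypothesis applies to $C'$.\qed

\subsection{Periodicity: the proof of Theorem~\ref{thm:main}}\label{ss:main}

We start with real weights.

\begin{proposition}\label{prop:real}
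A sequence which is $k$-regular and $\ell$-regular over $\T$ is ultimately periodic.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:distance}, it suffices to consider a progression $C$, of difference $P$, on which $f$ is finite and $f(n)=\lambda\log n+O(1)$. Then $f_C$ is bounded on $C$. Its automaton has non-negative weights, so a run of bounded weight uses a bounded number of positive weights. The partial sums of such runs range over a finite set, and can be stored in the states. Thus $f_C$ is $k$-automatic. So is the sequence equal to $0$ outside $C$, and on $C$ to
\[
f(n+P)-f(n)=f_C(n+P)-f_C(n)+\lambda\bigl(|n+P|_k-|n|_k\bigr)\log k .
\]
By symmetry this sequence is $\ell$-automatic too, and hence $P'$-periodic for some multiple $P'$ of $P$. Then $f(n+P')-f(n)$ is constant for large $n\in C$. The constant is $0$, since $f(n)=O(\log n)$.
\end{proof}

To pass to other groups and to bound the period, we use the following remark on shortest paths.

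\begin{fact}\label{fact:tight}
Let $\mathcal A$ have real weights. Assume that $\mathcal A_C$ is non-empty and has no negative cycle. Then the least weight $c$ of an accepting run of $\mathcal A_C$ is attained by a run without repeated states. The accepting runs of weight $c$ are exactly the accepting runs of a subautomaton, called the \emph{tight part} of $\mathcal A_C$.
\end{fact}
\begin{proof}
Removing a cycle does not increase the weight. Let $d(q)$ be the least weight of an initial path to $q$, initial weight included. Keep the initial states $q$ of weight $d(q)$, the transitions from $q$ to $q'$ of weight $d(q')-d(q)$, and the final states $q$ of weight $c-d(q)$.
\end{proof}

If $\mathcal A$ computes a sequence with finitely many values, then $\mathcal A_C$ has no negative cycle, since repeating one would give arbitrarily small values. Below, the \emph{$P$-classes} are the progressions $\{n\geq P:n\equiv r\bmod P\}$.

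\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the group of the semifield, and let $f$ be the sequence.

\smallskip\noindent
\emph{Step 1: if $G$ is totally ordered, then $f$ is ultimately periodic.}
By Hahn's theorem~\cite{AF}, a totally ordered abelian group with $d$ generators embeds in $\R^d$ with the lexicographic order. So we may assume $G=\R^d$, where $d$ is at most the number of weights in the two automata. We use induction on $d$, the case $d\leq1$ being Proposition~\ref{prop:real}.

The first coordinate of $f$ is regular over $\T$ in both bases, so it is $P$-periodic for some $P$. Let $\mathcal A$ be either automaton, and let $C$ be a $P$-class on which $f$ is finite. As the first coordinate is constant on $C$, the runs which minimise it are exactly those of the tight part of $\mathcal A_C$ for this coordinate. The union of these tight parts, weighted by the other $d-1$ coordinates, computes the other coordinates of $f(n)$ for $n\geq P$, and gives $\infty$ for $n<P$. The induction hypothesis applies to it. Its number of states is bounded in terms of $k,\ell,N$ and $P$.

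\smallskip\noindent
\emph{Step 2: the theorem holds for $G=\R$.}
We first claim that for all $P$ there is $B=B(k,N,P)$ with the following property: if an automaton with at most $N$ states computes in base $k$ a sequence $f$ with finitely many values, and $f(n+P)=f(n)$ for $P\leq n\leq B$, then $f$ is $P$-periodic.

Indeed, let $C$ be a $P$-class with $\mathcal A_C$ non-empty. By Fact~\ref{fact:tight}, the minimum of $f$ on $C$ is attained at an integer bounded in terms of $k,N,P$. For $B$ large, the tight part thus accepts all the elements of $C$ up to $B$. If it rejected an element of $C$, the subset construction would give one bounded in terms of $k,N,P$. So for $B$ large it accepts all of $C$, and $f$ is constant on $C$. This proves the claim.

Suppose now that for each $i$ there is a sequence $f_i$, computed in both bases with at most $N$ states, which is not $i!$-periodic. Keep infinitely many indices for which the automata differ only in their weights. These weights define two automata over a non-principal ultrapower of $\R$, which is a totally ordered group. Both compute the sequence $n\mapsto(f_i(n))_i$. By Step~1 it is $P$-periodic for some $P$. Hence infinitely many $f_i$ satisfy the finitely many equalities $f_i(n+P)=f_i(n)$ for $P\leq n\leq B(k,N,P)$. Each $f_i$ has finitely many values, by Proposition~\ref{prop:real}. By the claim these $f_i$ are $P$-periodic, and hence $i!$-periodic when $i\geq P$. This is a contradiction.

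\smallskip\noindent
\emph{Step 3: the general case.}
Repeat Step~1, using Step~2 in place of Proposition~\ref{prop:real}. The number of rounds, and inductively the number of states and the period at each round, are bounded in terms of $k,\ell,N$. So a single $P$ works for all totally ordered groups. Finally, every lattice-ordered abelian group embeds in a product of totally ordered abelian groups, by a map which preserves sums and infima~\cite{AF}. Each component of $f$ is computed in both bases with at most $N$ states, and is thus $P$-periodic. So is $f$.
\end{proof}

\begin{corollary}
Given two min-plus automata with rational weights, reading integers in bases $k$ and $\ell$ respectively, it is decidable whether they compute the same sequence.
\end{corollary}
\begin{proof}
For a given $P$, one can decide whether an automaton $\mathcal A$ computes a $P$-periodic sequence. For each $P$-class $C$, either $\mathcal A_C$ must be empty, or it must have no negative cycle and a tight part which accepts all of $C$. Search in parallel for an integer on which the automata differ, and for a $P$ such that both sequences are $P$-periodic and agree below $2P$. By Proposition~\ref{prop:real}, one of the searches succeeds.
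\end{proof}

\section{On the role of cancellation}\label{sec:conclusion}

Cobham's theorem is now known for two very different families of commutative semirings. In rings, addition can be cancelled, and Bell's theorem applies. In idempotent semifields, multiplication can be cancelled, and Theorem~\ref{thm:main} applies. Passing to fractions extends the latter to every idempotent commutative semiring whose non-zero elements are multiplicatively cancellable. The semiring of Theorem~\ref{thm:counter} has neither kind of cancellation. We do not know whether regularity in two bases implies rationality over every commutative semifield.

Three other points are left open. We have only considered sequences in one variable, and have not proved a tropical version of Semenov's theorem. The period $P(k,\ell,N)$ comes from a compactness argument, which gives no explicit estimate. Finally, we have not optimised the chain in Theorem~\ref{thm:interpolation}. By Example~\ref{ex:two}, the least number of sets which works for all pairs of independent bases lies between $3$ and $38$.

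\end{document}
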